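\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\SQ}{\mathcal S_{\mathcal Q}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A short proof of the stability theorem for quadratic semimartingales,
with applications to unbounded BSDEs}
\author{Claude}
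\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability theorem of Barrieu and El Karoui
[\emph{Ann. Probab.} \textbf{41} (2013) 1831--1863]. Two quadratic
semimartingales are compared only until their increments first differ by
$\eps$, and an a priori estimate takes care of the remaining time. The
resulting inequality gives the convergence of the martingale parts in $\HH^2$
under the minimal exponential moment, their convergence in $\HH^{2p}$ under
higher moments, and the closedness of the class. The BMO assertion in the
original statement is false as printed; we give a counterexample and prove
corrected versions.

We then show that, in the monotone stability theorem, monotonicity can be
replaced by convergence in probability at a dense set of times. The existence
theorem for unbounded quadratic BSDEs follows.
\end{abstract}

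\section{Introduction}

Backward stochastic differential equations (BSDEs),
\begin{equation}\label{bsde}
-dY_t=g(t,Y_t,Z_t)\,dt-Z_t\,dW_t,\qquad Y_T=\xi,
\end{equation}
were solved by Pardoux and Peng \cite{PP} for Lipschitz coefficients and by
Lepeltier and San Mart\'in \cite{LSM} for continuous coefficients of linear
growth. The equation is called quadratic when one only knows that
\begin{equation}\label{growth}
|g(t,y,z)|\le \frac1\delta\, l_t+c_t|y|+\frac\delta2\,|z|^2 .
\end{equation}
Solutions are then built by approximation, and the quadratic term forces one
to prove that the martingale parts converge strongly.

Kobylanski \cite{K} did this for bounded monotone sequences, by combining weak
compactness with an exponential test function. Her method was carried to
continuous filtrations by Morlais \cite{Mo} and, by localization, to unbounded
data by Briand and Hu \cite{BH}. Barrieu and El Karoui \cite{BEK}, after work
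with Cazanave \cite{BCE} on the BMO case, removed the equation from the
problem. Their main result \cite[Theorem 4.5]{BEK} says that a dominated class
of \emph{quadratic semimartingales} is closed under almost sure uniform
convergence, and that the canonical decompositions converge too. They obtain
closedness from a characterization of the class by exponential submartingales
with l\`adl\`ag paths. Convergence of the martingale parts then takes a
separate argument in each space. The one for $\HH^1$ is that of Barlow and
Protter \cite{BP} and uses the Burkholder--Davis--Gundy inequality with
exponent $1/2$. Yang's exposition \cite[Chapter 4]{Y} also proves closedness
first, and the extensions to jumps \cite{EMN,MS} invoke the Barlow--Protter
theorem. Jackson and \v Zitkovi\'c \cite{JZ} prove a related closedness result
for the solutions of a fixed BSDE, again through a submartingale
characterization.

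We replace these steps by one inequality. Let $Y$ and $Y'$ belong to the
class, with martingale parts $M$ and $M'$, and let $\Xi$ be the integrable
random variable that dominates the class. Then, for every $\eps>0$,
\begin{equation}\label{intro}
\E\qv{M-M'}_T\le \eps^2+4\eps\,\E[\Xi]
+8\,\E\bigl[\Xi\,\ind_{\{\sup_t|Y_t-Y'_t|>\eps/2\}}\bigr].
\end{equation}
To prove it, stop when the increments of $Y$ and $Y'$ first differ by $\eps$.
Up to that time, It\^o's formula for the square has a bounded integrand, so
one can simply take expectations. After that time, each bracket is estimated
on its own, and this costs something only on the event that stopping occurred.
By \eqref{intro} the martingale parts form a Cauchy sequence, and the
inequality defining the class passes directly to the limit. No characterization
theorem, local time or weak compactness is needed.

Sections \ref{s:def} and \ref{s:dom} contain the definitions and one lemma on
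the dominating process. Section \ref{s:stab} proves the stability theorem
(Theorem \ref{t:main}). We assume only uniform convergence in probability, and
obtain $\HH^2$ and $\cS^2$ where \cite{BEK} states $\HH^1$ and $\cS^1$. The
one assertion of \cite[Theorem 4.5]{BEK} that is not contained in
Theorem \ref{t:main} is convergence in BMO norm in the bounded case.
Example \ref{ex} disproves it, and Proposition \ref{p:bmo} gives correct forms.
The rest of the paper is not needed for Theorem \ref{t:main}. It proves the
monotone stability theorem \cite[Theorem 4.7]{BEK}, in a form that does not
require monotonicity, and, in Section \ref{s:ex}, the existence theorem
\cite[Theorem 5.5]{BEK}.

Several ingredients are borrowed. The process $\phi$ below is due to Briand and
Hu \cite{BH}. Lemma \ref{l:dom} and Proposition \ref{p:apriori} condense
Theorem 3.3, Theorem 4.2 and Corollary 4.4 of \cite{BEK}, with a test function
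that goes back to \cite{K}; we prove them in full. It\^o's formula for the
squared difference is also the starting point of \cite{BP,BEK}. What we add is
the stopping at level $\eps$. It is a probabilistic counterpart of the
truncation used by Boccardo and Murat \cite{BM} for the convergence of
gradients in PDEs, and is close in spirit to the proof of Lenglart's
inequality \cite{L}.

\section{Quadratic semimartingales}\label{s:def}

\subsection{Notation}

We work on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\le T},\PP)$
satisfying the usual conditions. As in \cite{BEK}, all martingales are assumed
continuous, although this is first used in Proposition \ref{p:unif}. The
horizon $T$ is deterministic. A finite stopping time as horizon reduces to this
case: stop the processes and the filtration at $T$, and map $[0,\infty]$
increasingly onto $[0,1]$.

Stopping times take values in $[0,T]$, and increasing processes start from $0$.
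We write $X_{s,t}=X_t-X_s$ and $X^*=\sup_{t\le T}|X_t|$. The notation
$dX\le dX'$ means that $X'-X$ has nondecreasing paths. The spaces $\cS^q$,
$\HH^q$ and BMO carry the norms
\[
\|X\|_{\cS^q}=\|X^*\|_q,\qquad
\|M\|_{\HH^q}=\|\qv M_T^{1/2}\|_q,\qquad
\|M\|_{\rm BMO}=\sup_\tau
\bigl\|\E[\qv M_{\tau,T}\mid\cF_\tau]\bigr\|_\infty^{1/2}.
\]

\subsection{Definition of quadratic semimartingales}

Two continuous adapted increasing processes $\Lambda$ and $C$ are fixed
throughout.

\begin{definition}[{\cite[Definition 2.1]{BEK}}]
Let $Y=Y_0+M-V$ be a continuous semimartingale, where $M$ is a continuous local
martingale, $V$ is continuous with finite total variation $|V|$, and
$M_0=V_0=0$. We call $Y$ a \emph{$\cQ(\Lambda,C)$-semimartingale} if
\begin{equation}\label{structure}
d|V|\le dA,\qquad\text{where}\quad
A=\Lambda+\int_0^\cdot|Y_s|\,dC_s+\tfrac12\qv M .
\end{equation}
\end{definition}

\noindent\emph{Comments.} (i) If $Y$ solves \eqref{bsde} and \eqref{growth}
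holds, then $\delta Y$ satisfies \eqref{structure} with $d\Lambda=l\,dt$ and
$dC=c\,dt$. We therefore take $\delta=1$, as in \cite{BEK}.

(ii) The processes attached to $Y'$ or $Y^n$ are denoted by $M',V',A'$ or
$M^n,V^n,A^n$.

\section{Exponential integrability and domination}\label{s:dom}

Fix an $\cF_T$-measurable random variable $\eta\ge0$, and set
\[
\phi_t=e^{C_{t,T}}\eta+\int_t^Te^{C_{t,s}}\,d\Lambda_s,\qquad \Xi=e^{\phi_0}.
\]
In the notation of \cite{BEK}, $\Xi=\exp\bar X^{\Lambda,C}_T(\eta)$. Our
standing assumption is
\begin{equation}\label{H}
\E[\Xi]<\infty .
\end{equation}
Let $\Phi\ge1$ be the optional projection of $e^\phi$, so that
$\Phi_\tau=\E[e^{\phi_\tau}\mid\cF_\tau]$ for every stopping time $\tau$.

\begin{definition}[{\cite[Definition 4.1]{BEK}}]
The class $\SQ=\SQ(\eta,\Lambda,C)$ consists of the
$\cQ(\Lambda,C)$-semimartingales $Y$ with $e^{|Y|}\le\Phi$.
\end{definition}

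Two objects control all the members of this class at once:
\[
R=\sup_{t\le T}\,\ln\E[\Xi\mid\cF_t],\qquad
B=\int_0^\cdot\Phi_s\,(d\Lambda_s+\ln\Phi_s\,dC_s).
\]
Directly from the definition,
\begin{equation}\label{dB}
e^{|Y|}\,(d\Lambda+|Y|\,dC)\le dB\qquad\text{for all }Y\in\SQ .
\end{equation}

\begin{lemma}\label{l:dom}
For every stopping time $\tau$,
\begin{equation}\label{dom}
\E[\Phi_T+B_{\tau,T}\mid\cF_\tau]\le\Phi_\tau\le\E[\Xi\mid\cF_\tau].
\end{equation}
Moreover, $Y^*\le R$ for all $Y\in\SQ$, and $R$ has moments of all orders.
\end{lemma}

\begin{proof}
Since $d\phi=-d\Lambda-\phi\,dC$, the process $\phi$ decreases. This gives the
second inequality, and hence $Y^*\le R$. The same equation gives
\[
e^{\phi_\tau}=\Phi_T+\int_\tau^Te^{\phi_s}\,d\Lambda_s
+\int_\tau^T\phi_se^{\phi_s}\,dC_s .
\]
Condition on $\cF_\tau$. As $\Lambda$ and $C$ are adapted and increasing, each
integrand may be replaced by its optional projection \cite[Chapter VI]{DM}. The
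projection of $\phi e^\phi$ is at least $\Phi\ln\Phi$, by Jensen's inequality
for $x\ln x$. This proves the first inequality. Finally,
$\PP(R>x)\le e^{-x}\E[\Xi]$ by Doob's maximal inequality.
\end{proof}

\section{Quadratic variation estimates and stability}\label{s:stab}

\subsection{Quadratic variation estimates}

We estimate the process $A$ of \eqref{structure}, which bounds both $|V|$ and
$\frac12\qv M$.

\begin{proposition}\label{p:apriori}
For $Y\in\SQ$ and every stopping time $\tau$,
\begin{equation}\label{apriori}
\E[A_{\tau,T}\mid\cF_\tau]\le\Phi_\tau\ind_{\{\tau<T\}}.
\end{equation}
In particular, $M\in\HH^2$.
\end{proposition}

\begin{proof}
The function $u(y)=e^{|y|}-|y|$ is positive and of class $C^2$, with
$u''(y)=e^{|y|}=1+|u'(y)|$. It\^o's formula, \eqref{structure} and \eqref{dB}
give
\[
du(Y)+dB\ \ge\ u'(Y)\,dM-|u'(Y)|\,dA+u''(Y)\,dA\ =\ u'(Y)\,dM+dA .
\]
Let $\tau_k=\inf\{t\ge\tau:\int_\tau^tu'(Y)^2\,d\qv M\ge k\}\wedge T$. Then
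\[
\E[A_{\tau,\tau_k}\mid\cF_\tau]\le\E[u(Y_{\tau_k})+B_{\tau,T}\mid\cF_\tau].
\]
The variables $u(Y_{\tau_k})\le\E[\Xi\mid\cF_{\tau_k}]$ are uniformly
integrable and tend to $u(Y_T)\le\Phi_T$. Letting $k\to\infty$ and using
\eqref{dom}, we get the bound $\Phi_\tau$. On $\{\tau=T\}$ the left side of
\eqref{apriori} vanishes.
\end{proof}

The next estimate is the conditional form of \eqref{intro}, and is the main
step of the proof.

\begin{proposition}\label{p:key}
Let $Y,Y'\in\SQ$ and $L=M-M'$. Given $\eps>0$ and a stopping time $\tau$, put
\[
\Delta_t=(Y-Y')_{\tau,t}\quad(t\ge\tau),\qquad
\sigma=\inf\{t\ge\tau:|\Delta_t|>\eps\}\wedge T .
\]
Then
\begin{equation}\label{two}
\E[\qv L_{\tau,\sigma}\mid\cF_\tau]\le\eps^2+4\eps\,\Phi_\tau,\qquad
\E[\qv L_{\sigma,T}\mid\cF_\sigma]\le8\,\Phi_\sigma\ind_{\{\sigma<T\}}.
\end{equation}
Consequently,
\begin{equation}\label{key}
\E[\qv L_{\tau,T}\mid\cF_\tau]\le
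\E\bigl[\eps^2+4\eps\,\Xi+8\,\Xi\,\ind_{\{(Y-Y')^*>\eps/2\}}\bigm|\cF_\tau\bigr].
\end{equation}
\end{proposition}

\begin{proof}
Since $|\Delta|\le\eps$ on $[\tau,\sigma]$, It\^o's formula gives
\[
\qv L_{\tau,\sigma}=\Delta_\sigma^2-2\int_\tau^\sigma\Delta\,d\Delta
\le\eps^2-2\int_\tau^\sigma\Delta\,dL+2\eps\,(A+A')_{\tau,T}.
\]
The last stochastic integral has zero conditional mean, because $L\in\HH^2$. So
\eqref{apriori} yields the first bound in \eqref{two}. The second follows from
\eqref{apriori} at time $\sigma$, since
$d\qv L\le2\,d\qv M+2\,d\qv{M'}\le4\,d(A+A')$. To get \eqref{key}, add the two
bounds and use \eqref{dom}, noting that the event $\{\sigma<T\}\in\cF_\sigma$
is contained in $\{(Y-Y')^*>\eps/2\}$.
\end{proof}

Higher moments come from the classical Garsia--Neveu lemma (see \cite{LLP}).
We include its proof.

\begin{lemma}[Garsia--Neveu]\label{l:GN}
Let $H$ be a continuous adapted increasing process and $U\ge0$ a random
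variable. If $\E[H_{\tau,T}\mid\cF_\tau]\le\E[U\mid\cF_\tau]$ for all stopping
times $\tau$, then $\|H_T\|_p\le p\,\|U\|_p$ for $1\le p<\infty$.
\end{lemma}

\begin{proof}
For $p=1$, take $\tau=0$. For $p>1$, take $\tau=\inf\{t:H_t>x\}\wedge T$. Since
$\{\tau<T\}=\{H_T>x\}$, we get $\E[(H_T-x)^+]\le\E[U\ind_{\{H_T>x\}}]$.
Integration against $p(p-1)x^{p-2}\,dx$ over $(0,k)$ gives
$\E[(H_T\wedge k)^p]\le p\,\E[U(H_T\wedge k)^{p-1}]$. Apply H\"older's
inequality and let $k\to\infty$.
\end{proof}

\subsection{Stability results for $\cQ(\Lambda,C)$-semimartingales}

We can now prove the main theorem. By \eqref{H}, the value $p=1$ is always
allowed in it.

\begin{theorem}\label{t:main}
Let $(Y^n)$ be a sequence in $\SQ$ such that $(Y^n-Y^m)^*\to0$ in probability
as $n,m\to\infty$. Then its limit $Y=Y_0+M-V$ belongs to $\SQ$, and $Y^n\to Y$
in $\cS^q$ for all $q<\infty$. For every $p\in[1,\infty)$ such that
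$\Xi\in\LL^p$,
\[
M^n\to M\ \text{ in }\HH^{2p},\qquad V^n\to V\ \text{ in }\cS^{2p}.
\]
\end{theorem}

\begin{proof}
(i) \emph{Convergence.} The limit $Y$ is continuous and adapted, and
$e^{|Y|}\le\Phi$. As $(Y^n-Y)^*\le2R$, the convergence holds in every $\cS^q$.
By \eqref{key} and Lemma \ref{l:GN},
\[
\|\qv{M^n-M^m}_T\|_p\le
p\,\bigl(\eps^2+4\eps\|\Xi\|_p
+8\,\|\Xi\,\ind_{\{(Y^n-Y^m)^*>\eps/2\}}\|_p\bigr).
\]
The last norm tends to $0$ as $n,m\to\infty$, and $\eps$ is arbitrary. Hence
$M^n$ converges in $\HH^{2p}$, and so in $\cS^{2p}$, to a continuous martingale
$M$. Then $V^n=Y^n_0+M^n-Y^n$ converges in $\cS^{2p}$ to $V:=Y_0+M-Y$.

(ii) \emph{Structure condition.} Define $A$ from $Y$ and $M$ as in
\eqref{structure}. By (i), $A^n_t\to A_t$ in probability for each $t$. So the
inequality $|V^n_t-V^n_s|\le A^n_t-A^n_s$ gives $|V_t-V_s|\le A_t-A_s$ almost
surely, for each $s\le t$. By continuity this holds for all $s\le t$
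simultaneously. Thus $V$ has finite variation and $d|V|\le dA$, that is,
$Y\in\SQ$.
\end{proof}

\subsubsection*{The bounded case}

It is also asserted in \cite[Theorem 4.5(i)(b)]{BEK} that almost sure uniform
convergence implies $M^n\to M$ in BMO when $\Phi$ is bounded. This fails even
for a monotone sequence of martingales.

\begin{example}\label{ex}
Take the filtration of a real Brownian motion $W$, with $T=1$, $\Lambda=C=0$
and $\eta=1$, so that $\Phi=e$. The martingales $Y^n_t=\PP(W_1>n\mid\cF_t)$
form a decreasing sequence in $\SQ$. If $F$ is the standard normal distribution
function, then $Y^n_t=F((W_t-n)/\sqrt{1-t})$ for $t<1$. Hence
$(Y^n)^*\le F(W^*-n)$ once $n>W^*$, and $Y^n\to0$ uniformly, almost surely.
However,
\[
\E[\qv{M^n}_{1/2,1}\mid\cF_{1/2}]=Y^n_{1/2}\,(1-Y^n_{1/2}),
\]
and the law of $Y^n_{1/2}$ has support $[0,1]$. Therefore
$\|M^n\|_{\rm BMO}\ge1/2$ for all $n$.
\end{example}

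The argument in \cite{BEK} bounds the conditional bracket by conditional
moments of the oscillation of $Y^n-Y^m$. These need not tend to $0$ in
$\LL^\infty$. When they do, uniformly in the stopping time, Markov's inequality
shows that part (ii) below applies. Parts (i) and (iii) hold under the original
hypotheses.

\begin{proposition}\label{p:bmo}
In the setting of Theorem \ref{t:main}, assume that $\Phi\le b$ for a constant
$b$.
\begin{enumerate}
\item[\rm(i)] We have $\|M^n\|^2_{\rm BMO}\le2b$, and $M^n\to M$ in $\HH^q$ for
all $q<\infty$.
\item[\rm(ii)] We have $M^n\to M$ in {\rm BMO} if, for every $\eps>0$,
\[
r_n(\eps):=\sup_\tau\Bigl\|\PP\Bigl(\sup_{t\ge\tau}|(Y^n-Y)_{\tau,t}|>\eps
\Bigm|\cF_\tau\Bigr)\Bigr\|_\infty\longrightarrow0 .
\]
This is the case if $(Y^n-Y)^*\to0$ in $\LL^\infty$.
\item[\rm(iii)] If $(Y^n-Y)^*\to0$ almost surely, then for every $\alpha>0$
there is a stopping time $\theta$ with $\PP(\theta<T)\le\alpha$ such that
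$M^n_{\cdot\wedge\theta}\to M_{\cdot\wedge\theta}$ in {\rm BMO}.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The bound follows from \eqref{apriori}. By Lemma \ref{l:GN} with $U=2b$,
the sequence $(M^n)$ is bounded in every $\HH^q$. As it converges in $\HH^2$,
it converges in every $\HH^q$ by H\"older's inequality.

(ii) By \eqref{two},
$\|M^n-M\|_{\rm BMO}^2\le\eps^2+4\eps b+8b\,r_n(\eps)$.

(iii) By Egorov's theorem there are positive numbers $\eps_n\to0$ such that,
with probability at least $1-\alpha$, $(Y^n-Y)^*\le\eps_n$ for all $n$. Let
\[
\theta=\inf\{t:|Y^n_t-Y_t|>\eps_n\text{ for some }n\}\wedge T .
\]
Apply Proposition \ref{p:key} to $Y^n$ and $Y$ with $\eps=2\eps_n$. Whatever
$\tau$ is, $\sigma\ge\theta$. So the first bound in \eqref{two} gives
$\|(M^n-M)_{\cdot\wedge\theta}\|^2_{\rm BMO}\le4\eps_n^2+8b\,\eps_n$.
\end{proof}

\subsubsection*{From convergence at fixed times to uniform convergence}

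In \cite{BEK}, uniform convergence is obtained from monotonicity and Dini's
theorem. In fact it follows from convergence at fixed times. The reason is that
a submartingale is bounded above in terms of its values on a grid, and that
$\SQ$ is symmetric. The way jumps are excluded in step (ii) below is taken from
\cite[Theorem 2.3]{BEK}. Fix a countable dense set $\TT\subset[0,T]$
containing $T$.

\begin{proposition}\label{p:unif}
Let $(Y^n)$ be a sequence in $\SQ$ such that $Y^n_t$ converges in probability
for each $t\in\TT$. Then $(Y^n-Y)^*\to0$ in probability for some continuous
process $Y$.
\end{proposition}

\begin{proof}
(i) \emph{Two submartingales.} Set $S^{n,\pm}=e^{\pm Y^n}+B$. By It\^o's
formula and \eqref{dB}, the finite variation part of $dS^{n,\pm}$ is at least
$e^{\pm Y^n}(dA^n\mp dV^n)\ge0$. By \eqref{dom}, $B_T$ is integrable and
$0\le S^{n,\pm}_t\le\E[\Xi+B_T\mid\cF_t]$. Hence the $S^{n,\pm}$ are true
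submartingales, all dominated by one martingale.

(ii) \emph{The limit is continuous.} For $t\in\TT$ let $y_t=\lim_nY^n_t$, so
that $|y_t|\le R$. The variables $s^\pm_t=e^{\pm y_t}+B_t$ are the $\LL^1$
limits of $S^{n,\pm}_t$, and thus form submartingales indexed by $\TT$. Let
$S^\pm_t$ be their right limits along $\TT$, with $S^\pm_T=s^\pm_T$. By Doob's
regularization theorem \cite[Chapter VI]{DM}, these limits exist and are
c\`adl\`ag submartingales, with $s^\pm_t\le S^\pm_t$ for $t\in\TT$. They have
the form $S^\pm=e^{\pm Y}+B$ for a single c\`adl\`ag process $Y$ with
$Y^*\le R$. The two inequalities $s^\pm_t\le S^\pm_t$ force $Y_t=y_t$ on $\TT$.

Being dominated by a martingale, each $S^\pm$ has a Doob--Meyer decomposition
into a martingale and an integrable increasing process $I^\pm$. Martingales are
continuous, so neither $e^Y$ nor $e^{-Y}$ has a negative jump. Therefore $Y$,
and with it $I^\pm$, is continuous.

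(iii) \emph{Uniformity.} Fix a sign and omit it. Let $\pi\subset\TT$ be a finite
set containing $T$, and put
\[
\pi(t)=\min\{r\in\pi:r\ge t\},\qquad w_\pi=\sup_t\,(I_{\pi(t)}-I_t),\qquad
\zeta_n=\sum_{r\in\pi}|S^n_r-S_r| .
\]
The submartingale property of $S^n$ gives
\[
S^n_t-S_t\le\E\bigl[S^n_{\pi(t)}-S_{\pi(t)}+I_{\pi(t)}-I_t\bigm|\cF_t\bigr]
\le\E[\zeta_n+w_\pi\mid\cF_t].
\]
By Doob's maximal inequality,
$\PP(\sup_t(S^n_t-S_t)>\eps)\le\E[\zeta_n+w_\pi]/\eps$. For fixed $\pi$ we have
$\E[\zeta_n]\to0$. As $\pi$ increases to $\TT$ we have $\E[w_\pi]\to0$, because
$I$ is continuous and $w_\pi\le I_T$. So $\sup_t(S^n_t-S_t)^+\to0$ in
probability, for both signs. It remains to note that
\[
|Y^n-Y|\le e^R\max\bigl(e^{Y^n}-e^{Y},\,e^{-Y^n}-e^{-Y}\bigr).\qedhere
\]
\end{proof}

\subsubsection*{Stability results for BSDE-like semimartingales}

We use the framework of \cite[Definition 4.6]{BEK}. Let $K$ be a continuous
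adapted increasing process, and let $N=(N^1,\dots,N^d)$ consist of pairwise
orthogonal continuous local martingales. Assume that
\[
d\qv{N^i}=\gamma^i\,dK,\qquad d\Lambda=l\,dK,\qquad dC=c\,dK,
\]
with nonnegative predictable densities. Write
$\sqrt\gamma z=(\sqrt{\gamma^i}z^i)_{i\le d}$ and $\mu=d\PP\otimes dK$. Each
martingale part has a Kunita--Watanabe decomposition $M=\int Z\,dN+M^\perp$
with $M^\perp$ orthogonal to $N$, and
\begin{equation}\label{KW}
d\qv M=|\sqrt\gamma Z|^2\,dK+d\qv{M^\perp}.
\end{equation}

\begin{theorem}\label{t:mono}
Let $(Y^n)$ be a sequence in $\SQ$ that is monotone or, more generally,
converges in probability at each $t\in\TT$.
\begin{enumerate}
\item[\rm(i)] All the conclusions of Theorem \ref{t:main} hold. Moreover,
$\sqrt\gamma Z^n\to\sqrt\gamma Z$ in $\LL^2(\mu)$ and $M^{n,\perp}\to M^\perp$
in $\HH^2$. In the monotone case, $(Y^n-Y)^*\to0$ almost surely.
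\item[\rm(ii)] Suppose also that $dV^n_t=g_n(t,Y^n_t,Z^n_t)\,dK_t$ and that,
$\mu$-almost everywhere,
\[
|g_n(\cdot,Y^n,Z^n)|\le l+c|Y^n|+\tfrac12|\sqrt\gamma Z^n|^2,\qquad
g_n(\cdot,Y^n,Z^n)\to g(\cdot,Y,Z).
\]
Then $dV_t=g(t,Y_t,Z_t)\,dK_t$ and $\E[|V^n-V|_T]\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A monotone sequence converges at each time, being bounded by $R$. Apply
Proposition \ref{p:unif}, then Theorem \ref{t:main}, then \eqref{KW} to
$M^n-M$. Along a subsequence, $Y^n$ and $M^n$ converge uniformly, almost
surely. If $(Y^n)$ is monotone, the whole sequence $(Y^n)$ then does so.

(ii) We have $l+c|Y^n|\le\Phi\,(l+c\ln\Phi)$, and the $\mu$-integral of the
right side is $\E[B_T]<\infty$. By (i), $|\sqrt\gamma Z^n|^2$ converges in
$\LL^1(\mu)$. The sequence $g_n(\cdot,Y^n,Z^n)$ is thus dominated by a sequence
that converges in $\LL^1(\mu)$. By the generalized dominated convergence
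theorem, it converges to $g(\cdot,Y,Z)$ in $\LL^1(\mu)$. As $V^n\to V$ in
$\cS^2$, both claims follow.
\end{proof}

\section{Existence result for quadratic BSDEs}\label{s:ex}

In the framework above, a solution of $\operatorname{BSDE}(g,\xi)$ is a triple
$(Y,Z,M^\perp)$ such that
\[
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)\,dK_s-\int_t^TZ_s\,dN_s-M^\perp_{t,T}.
\]
In a Brownian filtration, with $N=W$ and $K_t=t$, this is \eqref{bsde}.

\subsection{Lipschitz coefficients and bounded solutions}

We take as known the following case of the Lipschitz theory \cite{PP,EH}. Let
$\theta$ be a stopping time with $K_\theta$ bounded, and let $\zeta$ be bounded
and $\cF_T$-measurable. Let $f(t,y,w)$ be predictable, bounded, $k$-Lipschitz in
$(y,w)$, and zero for $t>\theta$. Then the BSDE with coefficient
$f(t,y,\sqrt{\gamma_t}z)$ and terminal value $\zeta$ has a unique solution with
$Y$ bounded and $M\in\HH^2$. Moreover, $Y$ is nondecreasing in $(f,\zeta)$. This
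comparison property is obtained, as usual, by applying It\^o's formula to
$\exp\bigl((2k+k^2)K_{t\wedge\theta}\bigr)((Y_t-Y'_t)^+)^2$.

The next estimate, due to Briand and Hu \cite{BH} (see also
\cite[Proposition 3.2]{BEK}), will place these solutions in $\SQ$.

\begin{lemma}\label{l:bdd}
Let $\theta$ be a stopping time with $\Lambda_\theta+C_\theta$ bounded, and put
$\Lambda'=\Lambda_{\cdot\wedge\theta}$, $C'=C_{\cdot\wedge\theta}$. Every
bounded $\cQ(\Lambda',C')$-semimartingale $Y$ with $|Y_T|\le\eta$ belongs to
$\SQ(\eta,\Lambda,C)$.
\end{lemma}

\begin{proof}
Fix a stopping time $\tau$. For $t\ge\tau$, and with $\sgn$ taking the values
$\pm1$, set
\[
X_t=e^{C'_{\tau,t}}|Y_t|+\int_\tau^te^{C'_{\tau,s}}\,d\Lambda'_s,\qquad
L_t=\int_\tau^te^{C'_{\tau,s}}\sgn(Y_s)\,dM_s .
\]
Tanaka's formula and the structure condition give
\[
dX_t\ge dL_t-\tfrac12e^{C'_{\tau,t}}\,d\qv M_t\ge dL_t-\tfrac12\,d\qv L_t .
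\]
So $e^X$ is a bounded submartingale on $[\tau,T]$. Since $X_\tau=|Y_\tau|$ and
$X_T\le\phi_\tau$, we obtain $e^{|Y_\tau|}\le\Phi_\tau$.
\end{proof}

\subsection{Existence in the class $\SQ(|\xi|,\Lambda,C)$}

We combine the inf-convolution of \cite{LSM} with the two-sided truncation of
\cite{BH}. Since Theorem \ref{t:mono} does not need monotonicity, it is applied
only once.

\begin{theorem}\label{t:ex}
Let $g(t,y,z)$ be predictable in $(\omega,t)$ and continuous in $(y,z)$, with
\[
|g(t,y,z)|\le l_t+c_t|y|+\tfrac12|\sqrt{\gamma_t}z|^2 .
\]
Let $\xi$ be $\cF_T$-measurable and suppose that \eqref{H} holds with
$\eta=|\xi|$. Then $\operatorname{BSDE}(g,\xi)$ has a solution with
$Y\in\SQ(|\xi|,\Lambda,C)$.
\end{theorem}

\begin{proof}
(i) \emph{Regularization.} We choose the versions of all integrands $Z$ for
which $Z^i=0$ on $\{\gamma^i=0\}$. Define $f(t,y,w)=g(t,y,z)$, where
$z^i=w^i/\sqrt{\gamma^i_t}$ if $\gamma^i_t>0$ and $z^i=0$ otherwise. Then
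$g(\cdot,Y,Z)=f(\cdot,Y,\sqrt\gamma Z)$ and $|f|\le l+c|y|+\frac12|w|^2$. Let
$\theta_n=\inf\{t:K_t+\Lambda_t+C_t\ge n\}\wedge T$ and
\[
h^\pm_n(t,y,w)=\ind_{\{t\le\theta_n\}}\inf_{(y',w')\in\mathbb Q^{1+d}}
\bigl\{f^\pm(t,y',w')\wedge n+n|y-y'|+n|w-w'|\bigr\}.
\]
These functions are predictable, nonnegative, bounded and Lipschitz. They
increase to $f^\pm$, locally uniformly in $(y,w)$ by Dini's theorem.

Let $Y^{n,m}$ solve the Lipschitz BSDE with data $h^+_n-h^-_m$ and
$\xi^+\wedge n-\xi^-\wedge m$. It increases with $n$ and decreases with $m$.
Since $|h^+_n-h^-_m|\le|f|\ind_{\{t\le\theta_{n\vee m}\}}$, \eqref{KW} and
Lemma \ref{l:bdd} show that $Y^{n,m}\in\SQ$. In particular, $|Y^{n,m}|\le R$.

(ii) \emph{Passage to the limit.} The monotone limits
$Y^{\infty,m}_t=\lim_nY^{n,m}_t$ and $\lim_mY^{\infty,m}_t$ exist and are
finite. Enumerate $\TT$, and choose $n(m)\ge m$ such that
\[
\PP\bigl(|Y^{n(m),m}_t-Y^{\infty,m}_t|>1/m\bigr)\le1/m
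\]
for the first $m$ points $t$ of $\TT$. Then $Y^m:=Y^{n(m),m}$ converges in
probability at every $t\in\TT$. By Theorem \ref{t:mono}(i) it converges to some
$Y\in\SQ$, and $Y_T=\xi$. Along a subsequence,
$(Y^m,\sqrt\gamma Z^m)\to(Y,\sqrt\gamma Z)$ $\mu$-almost everywhere, and hence
\[
(h^+_{n(m)}-h^-_m)(\cdot,Y^m,\sqrt\gamma Z^m)\longrightarrow
f(\cdot,Y,\sqrt\gamma Z)=g(\cdot,Y,Z)\qquad\mu\text{-a.e.}
\]
Theorem \ref{t:mono}(ii) gives $dV_t=g(t,Y_t,Z_t)\,dK_t$, so $(Y,Z,M^\perp)$ is
a solution.
\end{proof}

\end{document}
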